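\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lot}{\otimes^{\mathbf L}}

\begin{document}

\title[Periodic Homotopy and Andr\'e-Quillen Dimension]
{Periodic Homotopy and the Andr\'e-Quillen Dimension of Simplicial Commutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turner proved that, for a connected simplicial commutative algebra over a field of characteristic 2 with finite Andr\'e-Quillen homology, nilpotency of the homotopy operation $\alpha_{n-2}$ forces the homology to vanish in degrees $\geq n$. We show that the two conditions are equivalent, at every prime. For $n\geq 3$ no connectivity or finite type is needed: it suffices that the homology with coefficients in the perfection of $\pi_0$ be bounded. The reason is that the groups obtained by inverting the operations satisfy excision, and are computed from Andr\'e-Quillen homology by a spectral sequence. We also show that no growth condition can replace boundedness.
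\end{abstract}

\maketitle

\section*{Introduction}

We fix a prime $p$. Rings are commutative, and a \emph{simplicial algebra} is a simplicial commutative $\F_p$-algebra. We call it \emph{bounded} if its homotopy vanishes in large degrees. Andr\'e-Quillen homology \cite{And,Qui2} is written $D_*(A|R;M)$, and $H^Q_*(A)=D_*(A|\ell;\ell)$ when $A$ is a supplemented $\ell$-algebra.

The homotopy of a simplicial algebra $A$ carries operations
$$
\alpha_j:\pi_{d+j}A\to\pi_{pd+j}A,\qquad j\geq 0,\quad d\geq 2 \text{ even},
$$
where $\alpha_0$ is the divided power $\gamma_p$ and $\alpha_j$ is its $j$-fold suspension. They come from the work of Cartan, Bousfield and Dwyer \cite{Car,Bou,Dwy}. A class is \emph{nilpotent} for $\alpha_j$ if some iterate of $\alpha_j$ kills it, and $\alpha_j$ \emph{acts nilpotently} if every class in its domain is nilpotent. For $p=2$ the operations are also defined for odd $d\geq 3$. This does not affect nilpotency, since one application makes $d$ even.

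Let $A$ be connected and supplemented over a field of characteristic 2, with $H^Q_*(A)$ finite dimensional. Turner \cite[Theorem A]{Tur1} proved that if $\alpha_{n-2}$ acts nilpotently on the indecomposables $Q\pi_*A$, then $H^Q_s(A)=0$ for $s\geq n$. In \cite{Tur2} he conjectured versions at all primes for $n=2,3$. He also observed the converse for these two values, where $A$ is a free algebra.

Recently Sch\"urg \cite[\S 3]{Sch} treated all primes, for 1-connected algebras of finite type over a field. If $H^Q_*(A)$ has top degree $N\geq 3$, he constructs classes that are not nilpotent for $\alpha_{N-2}$. He deduces that $N\leq 2$ whenever all sufficiently long strings of suspended operations vanish. He also reports a version of this criterion due to Liu, which we have not seen.

Our main theorem turns these criteria into a characterization, valid at every height and for algebras that need not be connected or of finite type. The \emph{perfection} of an $\F_p$-algebra is its colimit along the Frobenius map.

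\bigskip
\noindent{\bf Theorem A:} {\it Let $R$ be a bounded simplicial algebra, for instance any ordinary $\F_p$-algebra. Let $A$ be any simplicial $R$-algebra and let $P$ be the perfection of $\pi_0A$. Assume that $D_s(A|R;P)=0$ for $s\gg0$. Then, for each $n\geq 3$, the operation $\alpha_{n-2}$ acts nilpotently on $\pi_*A$ if and only if $D_s(A|R;P)=0$ for all $s\geq n$.}
\bigskip

In Turner's setting the value $n=2$ is allowed as well.

\bigskip
\noindent{\bf Corollary:} {\it Let $A$ be a connected simplicial supplemented algebra over a field $\ell$ of characteristic $p$, with $H^Q_s(A)=0$ for $s\gg 0$. For each $n\geq2$ the following are equivalent:
\begin{enumerate}
\item $H^Q_s(A)=0$ for $s\geq n$;
\item $\alpha_{n-2}$ acts nilpotently on $\pi_*A$;
\item $\alpha_{n-2}$ acts nilpotently on $Q\pi_*A$.
\end{enumerate}}
\bigskip

\noindent{\bf Note:} To our knowledge, (1)$\Rightarrow$(2) is new for every $n\geq4$, even when $p=2$ and $H^Q_*(A)$ is finite. The exponent of nilpotency is allowed to depend on the class. This is necessary for $n=2$, as an exterior algebra on infinitely many generators of degree 1 shows. We do not know whether a uniform exponent exists for $n\geq 4$.

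\subsection*{Periodic homotopy groups}

For $j\geq 1$ the operation $\alpha_j$ is additive. Inverting it gives an abelian group $\Psi_j(A)$, which vanishes exactly when $\alpha_j$ acts nilpotently. The construction is modelled on the periodic homotopy groups of spaces \cite{Bou2}. Although homotopy groups do not satisfy excision, the groups $\Psi_j$ do (Theorem \ref{exc}). This leads to a result with no hypothesis on the homology.

\bigskip
\noindent{\bf Theorem B:} {\it Let $R$ be a bounded simplicial algebra, $A$ a simplicial $R$-algebra, and $P$ the perfection of $\pi_0A$. There is a convergent spectral sequence which, in total degrees $s+t\geq1$, has the form
$$
E^2_{s,t}=D_s(A|R;P)\otimes_{\F_p}T_t\Longrightarrow\Psi_{s+t}(A).
$$
The vector spaces $T_t$ depend only on $p$. They vanish for $t>-2$, and $T_{-2}=\F_p$. In particular, if $n\geq 3$ and $D_s(A|R;P)=0$ for $s>n$, then
$$\Psi_{n-2}(A)\cong D_n(A|R;P).$$}

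The other $T_t$ are given in (\ref{Tformula}). Our last result shows that the hypotheses of Theorem A are needed.

\bigskip
\noindent{\bf Theorem C:} {\it
\begin{enumerate}
\item For every function $f:\mathbb N\to\mathbb N$ there is a connected simplicial supplemented $\F_p$-algebra $A$ on which every $\alpha_j$ acts nilpotently, and such that $H^Q_*(A)$ has an infinite basis $x_1,x_2,\ldots$ with $|x_{i+1}|>f(|x_i|)$.
\item For each $n\geq 3$, Theorem A fails if $P$ is replaced by $\pi_0A$, or, when $\pi_0A$ is local, by its residue field.
\item Theorem A fails for $n=2$, and for each $n\geq3$ it fails if $R$ is allowed to be unbounded.
\end{enumerate}}

\subsection*{Connection to conjectures of Quillen}

Quillen \cite[5.6]{Qui2} conjectured that, for a finite type map of Noetherian rings, Andr\'e-Quillen homology that vanishes in large degrees vanishes in degrees $\geq3$. Turner devised his criterion with this in view, and applied it to Cohen-Macaulay rings of characteristic 2. Sch\"urg \cite{Sch} has since proved the conjecture in positive residue characteristic. Since every $\alpha_j$ acts nilpotently on a bounded algebra, his theorem follows quickly from Theorem A; see \S\ref{quillen}.

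\subsection*{Organization of this paper}

Section 1 sets up the operations and recalls Cartan's computation. Section 2 begins with the key fact that the operations are nilpotent on tensor products of connected algebras without unit. From it we derive excision, the spectral sequence for connected algebras, and Theorem A. Sections 3 and 4 prove Theorems B and C.

\section{Homotopy and homology of simplicial commutative algebras in characteristic $p$}

We use the model structure on simplicial algebras and the standard properties of derived tensor products \cite[Ch.~II]{Qui1}. In particular, cofibrant $B$-algebras are degreewise projective over $B$, and tensoring with a degreewise flat module preserves weak equivalences.

A \emph{non-unital $B$-algebra} is a simplicial $B$-module $K$ with an associative, commutative, $B$-bilinear product. Equivalently, it is the augmentation ideal of a supplemented $B$-algebra $B\oplus K$. Algebras and their ideals are examples. We call $K$ \emph{connected} if $\pi_0K=0$, and we call $\pi_0K$ \emph{nil} if all its elements are nilpotent. For two non-unital $B$-algebras, $I\lot_BJ$ is the non-unital algebra obtained by replacing either factor with a degreewise flat one and tensoring.

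\subsection{Operations on chains and homotopy}

Let $C(B)$ be the chain complex of a simplicial ring $B$, with the shuffle product. If $x$ has even degree $d\geq2$, then $x^k$ is a signed sum over the ordered partitions of a $kd$-element set into $k$ blocks of size $d$. The symmetric group permutes the blocks freely without changing the terms, and $\gamma_k(x)$ is the sum over the orbits \cite{Car}. It is natural in $B$ and equals $x^k/k!$ when $B$ is torsion free.

Every simplicial ring is a quotient of a torsion free one, so the usual integral identities for $x^k/k!$ hold in general. In characteristic $p$ they give
\begin{gather}
\gamma_k(x+y)=\sum_i\gamma_i(x)\gamma_{k-i}(y),\qquad \gamma_p^u=\gamma_{p^u},\label{gsum}\\
\gamma_k(vw)=0\quad\text{if } k\geq p,\ \ |v|,|w|>0,\ \ |v|+|w|\text{ is even}.\label{gprod}
\end{gather}
Indeed, $\gamma_k(vw)=k!\,\gamma_k(v)\gamma_k(w)$ if both degrees are even, and $\gamma_k(vw)=0$ for $k\geq2$ if both are odd. Also $\gamma_k(ax)=a^k\gamma_k(x)$ for $|a|=0$, and $\gamma_k(x)$ is a multiple of $\gamma_{p^u}(x)$ when $p^u\leq k<p^{u+1}$.

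The $\gamma_k$ preserve cycles. For $k\geq 1$ they also preserve boundaries, because the free ring on one simplex has no higher homotopy. So they act on $\pi_*B$, and on $\pi_*K\subset\pi_*(\F_p\oplus K)$ for non-unital $K$.

Let $\Pi K$ and $\Omega K$ be the simplicial sets of pointed maps from $\Delta^1$ and $S^1$ to $K$. They are non-unital $B$-algebras, $\Pi K$ is acyclic, and
$$0\to\Omega K\to\Pi K\to K\to\pi_0K\to 0$$
is exact. This identifies $\pi_i\Omega K$ with $\pi_{i+1}K$. We define $\alpha_j$ on $\pi_{d+j}K$ to be $\gamma_p$ on $\pi_d\Omega^jK$. It is natural for maps of non-unital algebras.

\begin{proposition}\label{ops}
Let $K$ be a non-unital $B$-algebra.
\begin{enumerate}
\item $\alpha_j(ax)=a^p\alpha_j(x)$ for $a\in\pi_0B$.
\item $\alpha_j$ is additive for $j\geq1$. For every $j\geq 0$, a sum of nilpotent classes of the same degree is nilpotent.
\item The connecting map of a short exact sequence $0\to K'\to K\to K''\to0$ of non-unital algebras satisfies $\partial\alpha_j=\alpha_{j-1}\partial$ for $j\geq1$.
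\end{enumerate}
\end{proposition}

\noindent{\it Proof:} (1) is the corresponding identity for $\gamma_p$.

(2) For $j\geq 1$, $\Omega^jK$ is an ideal in an acyclic algebra. If $x,y$ are cycles of $\Omega^jK$ and $x=\partial\tilde x$ in that algebra, then $xy=\partial(\tilde xy)$ bounds in $\Omega^jK$. So the cross terms in (\ref{gsum}) vanish in homotopy. For $j=0$, a class is nilpotent exactly when $\gamma_k$ kills it for all $k\gg0$, and (\ref{gsum}) shows that this property is preserved by sums.

(3) The inclusion $K'\to K\times_{K''}\Pi K''$ is a weak equivalence. Up to a fixed sign, $\partial$ is induced by the algebra map $\Omega K''\to K\times_{K''}\Pi K''$. The sign is harmless by (1). \hfill$\Box$

\bigskip

Property (3) and the equality $\alpha_0=\gamma_p$ determine the operations. For $p=2$ they therefore agree with those of \cite[Proposition 1.1]{Tur1}.

For $j\geq1$ define
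$$
\Psi_j(K)=\bigoplus_{c\geq 1,\ p\nmid c}\colim\big(\pi_{2c+j}K\xrightarrow{\alpha_j}\pi_{2cp+j}K\xrightarrow{\alpha_j}\pi_{2cp^2+j}K\to\cdots\big).
$$
Each class $x$ in the domain of $\alpha_j$ has an image $[x]\in\Psi_j(K)$, which is zero exactly when $x$ is nilpotent. The functor $\Psi_j$ commutes with filtered colimits.

We call $K$ \emph{$\alpha$-nil} if every $\alpha_j$, $j\geq0$, acts nilpotently on $\pi_*K$. This property passes to filtered colimits. It holds if $K^r=0$ for some $r$, since then $\gamma_k$ vanishes on the chains of $\Omega^jK$ for $k\geq r$.

\begin{lemma}\label{ext}
Let $0\to K'\to K\to K''\to0$ be exact, with $K'$ $\alpha$-nil. For each $j\geq 0$, a class in $\pi_*K$ is nilpotent for $\alpha_j$ if and only if its image in $\pi_*K''$ is. For $j\geq1$ the map $\Psi_j(K)\to\Psi_j(K'')$ is an isomorphism.
\end{lemma}

\noindent{\it Proof:} If the image of $x$ is nilpotent, then some $\alpha_j^ux$ comes from $\pi_*K'$, so $x$ is nilpotent. This gives the first claim and injectivity. For $y\in\pi_*K''$ and $u\gg0$ we have $\partial\alpha_j^uy=\alpha_{j-1}^u\partial y=0$. So $\alpha_j^uy$ lifts to $\pi_*K$, which gives surjectivity. \hfill$\Box$

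\subsection{The homotopy of symmetric algebras}

Let $F$ be a free module over a ring $P$, and let $m\geq 1$. Write $S_P(F,m)$ for the symmetric algebra on the simplicial module $K(F,m)$. Put $S(m)=S_{\F_p}(\F_p,m)$ and $S_\Z(m)=S_\Z(\Z,m)$, with fundamental classes $\iota_m$. Homotopy classes of maps $S(m)\to A$ correspond to elements of $\pi_mA$, and we use the same letter for both.

A supplemented $P$-algebra $X$ is \emph{connected} if $\pi_0X=P$. We then put $Q\pi_*X=\pi_{>0}X/(\pi_{>0}X)^2$. The suspension of $X$ is $\Sigma X=P\lot_XP$. The map from $X$ to the homotopy pullback of $P\to\Sigma X\leftarrow P$ defines the suspension homomorphism
$$\sigma:\pi_iX\to\pi_{i+1}\Sigma X,\qquad i\geq1,$$
which kills decomposables. We have $\Sigma S_P(F,m)\simeq S_P(F,m+1)$, and we take $\iota_{m+1}=\sigma\iota_m$.

The ring $\pi_*S(m)$ is $H_*(K(\Z,m);\F_p)$ \cite{DP}, and Cartan \cite[Expos\'es 9 and 10]{Car} computed it as follows. For $m=1$ it is exterior on $\iota_1$. For $m\geq2$ it is a free divided power algebra, exterior on the generators of odd degree when $p$ is odd. The generators and their iterated $p$-th divided powers, where defined, form a basis of $Q\pi_*S(m)$. For $m=2$ the only generator is $\iota_2$. The generators for $S(m+1)$ are the suspensions of the basis of $Q\pi_*S(m)$, together with further classes of even degree (transpotences) when $p$ is odd. We need only these consequences.

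\begin{proposition}[Cartan]\label{cartan}
\begin{enumerate}
\item $S(1)$ is bounded. The ring $\pi_*S(2)$ lies in even degrees, and $Q\pi_*S(2)$ has basis $\gamma_p^u\iota_2$, $u\geq0$.
\item For $m\geq2$, the map $\sigma:Q\pi_iS(m)\to Q\pi_{i+1}S(m+1)$ is injective, and it is bijective for even $i$.
\item For $m\geq 2$, $\gamma_p$ is injective on the even degree part of $Q\pi_*S(m)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{free}
Let $P$ be a perfect $\F_p$-algebra and $F$ a free $P$-module. Regard $x\in F$ as a map $S(m)\to S_P(F,m)$. Then $x\otimes e\mapsto x_*e$ is an isomorphism
$$F\otimes_{\F_p}Q\pi_*S(m)\to Q\pi_*S_P(F,m),$$
natural for $P$-linear maps of $F$.
\end{lemma}

\noindent{\it Proof:} The map $x+x'$ is the coproduct of $S(m)$ followed by $(x,x')$. Modulo decomposables the coproduct sends $e$ to $e\otimes1+1\otimes e$, so $x_*e$ is additive in $x$. Naturality is clear. By the K\"unneth formula both sides preserve direct sums, so we may take $F=P$. The target is then $P\otimes Q\pi_*S(m)$, and the map sends $a\otimes e$ to $a^w\otimes e$ when $e$ comes from $\Sym^w$.

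If $w$ is not a power of $p$, some $\binom wi$ with $0<i<w$ is prime to $p$. The composite $\Sym^w\to\Sym^i\otimes\Sym^{w-i}\to\Sym^w$ is multiplication by $\binom wi$, so $e$ is decomposable. Thus only powers $w$ of $p$ occur, and for these $a\mapsto a^w$ is bijective. \hfill$\Box$

\begin{lemma}\label{bock}
Let $q=p^u$. For $m\geq2$ let $g_m:S(2q+m-2)\to S(m)$ represent $\sigma^{m-2}\gamma_q\iota_2$, so that $g_{m+1}\simeq\Sigma g_m$. There is a class $e$ of positive even degree such that $g_{m*}e$ is not nilpotent for $\gamma_p$.
\end{lemma}

\noindent{\it Proof:} By Proposition \ref{cartan}(3) it suffices to make $g_{m*}e$ nonzero in $Q\pi_*S(m)$. If $m$ is even, take $e=\iota_{2q+m-2}$ and apply Proposition \ref{cartan}(1) and (2).

Let $m$ be odd. The map $g_m$ is defined over $\Z$, so it commutes with the Bockstein $\beta$. In $\pi_*S_\Z(2q+m-2)$ we have
$$p!\,\sigma^{m-2}\gamma_p\iota_{2q}=\sigma^{m-2}(\iota_{2q}^p)=0.$$
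Hence the reduction of $\sigma^{m-2}\gamma_p\iota_{2q}$ modulo $p$ is $\beta e$ for a class $e$ of even degree $2pq+m-1$. Then $\beta g_{m*}e=\sigma^{m-2}\gamma_{pq}\iota_2$ is nonzero in $Q\pi_*S(m)$. Since $\beta$ is a derivation, $g_{m*}e$ is not decomposable. \hfill$\Box$

\subsection{Andr\'e-Quillen homology and skeleta}\label{cells}

Up to weak equivalence, a connected supplemented $P$-algebra $X$ is a union of skeleta $P=X^0\subset X^1\subset\cdots$, where $X^s$ is obtained from $X^{s-1}$ by attaching $s$-cells. Thus there are free $P$-modules $F_s$ with $X^1=S_P(F_1,1)$ and, for $s\geq 2$, cofibration sequences
$$
S_P(F_s,s-1)\to X^{s-1}\to X^s\xrightarrow{\ \rho\ }S_P(F_s,s).
$$
The attaching map followed by $X^{s-1}\to S_P(F_{s-1},s-1)$ is, up to homotopy, induced by a linear map $\partial_F:F_s\to F_{s-1}$. The homology of the complex $(F_*,\partial_F)$ is $H^Q_*(X)=D_*(X|P;P)$. Compare \cite[\S4]{Goe}.

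We also use base change and the Jacobi-Zariski sequence for $D_*$ \cite{And,Qui2}.

\section{Proof of Theorem A}

\subsection{Annihilation properties of tensor products}

Fix a simplicial algebra $B$.

\begin{lemma}\label{post}
Let $I$ be a non-unital $B$-algebra with $\pi_0I$ nil, and let $a\geq0$. There is a non-unital subalgebra $I^{(a)}\subset I$ with the following properties.
\begin{enumerate}
\item $\pi_iI^{(a)}=0$ for $i\leq a$, and $\pi_iI^{(a)}=\pi_iI$ for $i>a$.
\item For every degreewise flat non-unital $B$-algebra $J$ and every $j\geq 0$, each class of $\pi_*(I\otimes_BJ)$ in the domain of $\alpha_j$ has an iterate that comes from $\pi_*(I^{(a)}\otimes_BJ)$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} Put $I^{(0)}=\Ker(I\to\pi_0I)$. The nil algebra $\pi_0I$ is a filtered union of nilpotent subalgebras over $\pi_0B$. So $(\pi_0I)\otimes_BJ$ is $\alpha$-nil, and (2) follows from the long exact sequence.

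Let $a\geq1$ and $K=I^{(a-1)}$. Let $K'\subset K$ consist of the simplices $x$ such that $\theta^*x=0$ whenever $\theta$ is a simplicial operator with $\theta^*x$ of dimension less than $a$. Let $K''\subset K'$ consist of those for which, in addition, every $\theta^*x$ of dimension $a$ is a boundary. Both are simplicial $B$-submodules, and $K'$ is an ideal. Their normalized complexes vanish below degree $a$ and agree with that of $K$ above degree $a$. In degree $a$ they consist of the cycles and the boundaries, respectively. So $K'\to K$ is a weak equivalence, and $K''$ satisfies (1).

If $x,y\in K_a$ have all faces zero, then $\partial(s_0x\cdot s_1y)=-xy$, where the products are taken degreewise. Hence $K'K'\subset K''$. It follows that $(K'/K'')\otimes_BJ$ has zero multiplication and is $\alpha$-nil. Take $I^{(a)}=K''$. \hfill$\Box$

\bigskip

Part (1) of the next theorem is close to arguments of Turner for Artin rings \cite[\S4]{Tur1} and of Sch\"urg for bounded fibers \cite[\S4]{Sch}. Part (2), in which neither factor is bounded, is what yields excision.

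\begin{theorem}\label{smash}
Let $I$ and $J$ be non-unital $B$-algebras with $\pi_0I$ nil. Then $I\lot_BJ$ is $\alpha$-nil if either
\begin{enumerate}
\item $I$ is bounded, or
\item $\pi_0J$ is nil.
\end{enumerate}
\end{theorem}

\noindent{\it Proof:} In case (1), $I^{(a)}$ is acyclic for large $a$, and Lemma \ref{post} applies.

In case (2), fix $j\geq 0$. By Lemma \ref{post} with the factors exchanged, we may assume that $J$ is connected. Replace $J$ by a degreewise flat model. By Lemma \ref{post} again, we may assume that $\pi_iI=0$ for $i\leq j$.

For connected $K$, tensor the exact sequence $0\to\Omega K\to\Pi K\to K\to0$ with $J$, and map it to the corresponding sequence for $K\otimes_BJ$. Both middle terms are acyclic, so the algebra map $(\Omega K)\otimes_BJ\to\Omega(K\otimes_BJ)$ is a weak equivalence. Iterating gives
$$(\Omega^jI)\otimes_BJ\simeq\Omega^j(I\otimes_BJ).$$
Since $\Omega^jI$ is connected, we are reduced to showing that $\gamma_p$ acts nilpotently on $\pi_*(I\otimes_BJ)$ when $I$ and $J$ are both connected.

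The shuffle map induces a quasi-isomorphism
$$C(I)\lot_{C(B)}C(J)\to C(I\otimes_BJ).$$
To see this, apply the Eilenberg-Zilber theorem to the two-sided bar construction over $\F_p$, and use the flatness of $J$. The complexes $C(I)$ and $C(J)$ have no homology in degree 0. So they have semifree resolutions over $C(B)$ that are concentrated in positive degrees. Consequently every class of even degree in $\pi_*(I\otimes_BJ)$ is represented by a finite sum of shuffle products
$$
y=v_1w_1+\cdots+v_rw_r,\qquad v_i\in C_{>0}(I),\quad w_i\in C_{>0}(J),
$$
formed in the chains of $(B\oplus I)\otimes_B(B\oplus J)$. The chains $v_i$ and $w_i$ need not be cycles, but (\ref{gsum}) and (\ref{gprod}) hold for all chains. They give $\gamma_k(y)=0$ for $k>r(p-1)$. Hence $\gamma_p^u(y)=0$ for $u\gg0$. \hfill$\Box$

\begin{corollary}\label{indec}
Let $X$ be a connected supplemented algebra over an $\F_p$-algebra. Each $\alpha_j$ induces an operation on $Q\pi_*X$, and a class is nilpotent in $\pi_*X$ if and only if it is nilpotent in $Q\pi_*X$. For $j\geq 1$, the colimit defining $\Psi_j(X)$ may be formed with $Q\pi_*X$ in place of $\pi_*X$.
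\end{corollary}

\noindent{\it Proof:} Let $I$ be the augmentation ideal. The decomposables are the image of $\pi_*(I\otimes_{\F_p}I)$ under the multiplication $I\otimes_{\F_p}I\to I$, which is an algebra map. So they are stable under $\alpha_j$, and they are nilpotent by Theorem \ref{smash}(2). Finally, $\alpha_j$ is additive modulo decomposables, by (\ref{gsum}) and Proposition \ref{ops}(2). \hfill$\Box$

\subsection{Excision}

\begin{theorem}\label{exc}
Let $B\to A'$ and $B\to A''$ be maps of simplicial algebras that induce surjections with nil kernel on $\pi_0$. Put $W=A'\lot_BA''$. There is an exact sequence
$$
\cdots\to\Psi_{j+1}(W)\to\Psi_j(B)\to\Psi_j(A')\oplus\Psi_j(A'')\to\Psi_j(W)\to\cdots
$$
ending with $\Psi_1(W)$.
\end{theorem}

\noindent{\it Proof:} Take $A'$ and $A''$ cofibrant over $B$, so that $W=A'\otimes_BA''$. Choose factorizations $B\to B'\to A'$ and $B\to B''\to A''$ into a trivial cofibration and a fibration. The fibrations are onto, since they are onto on $\pi_0$. Their kernels $I$ and $J$ are degreewise projective over $B$.

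If $x\in\pi_0I$ has image $\bar x\in\pi_0B'$, then $\bar x$ is nilpotent and $x^{k+1}=\bar x^kx$. So $\pi_0I$ is nil, and likewise $\pi_0J$.

Put $\tilde A'=A'\otimes_BB''\simeq A'$, $\tilde A''=B'\otimes_BA''\simeq A''$ and $U=\tilde A'\times_W\tilde A''$. There is an exact sequence
\begin{equation}\label{total}
0\to I\otimes_BJ\to B'\otimes_BB''\to U\to0,
\end{equation}
whose middle term is weakly equivalent to $B$. By Theorem \ref{smash}(2) and Lemma \ref{ext}, $\Psi_j(B)\cong\Psi_j(U)$ for $j\geq1$.

Now consider the long exact sequence of $0\to U\to\tilde A'\oplus\tilde A''\to W\to0$. Its connecting map is that of the surjection $\tilde A'\to W$, followed by the inclusion of the kernel of this surjection in $U$. So it intertwines $\alpha_{j+1}$ with $\alpha_j$ for $j\geq0$. The other two maps commute with $\alpha_j$ for $j\geq1$, by additivity. Passing to colimits gives the result. \hfill$\Box$

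\begin{corollary}\label{susp}
Let $X$ be a connected supplemented algebra over an $\F_p$-algebra $P$. For $j\geq0$ we have $\sigma\alpha_j=\alpha_{j+1}\sigma$, and $z$ is nilpotent for $\alpha_j$ if and only if $\sigma z$ is nilpotent for $\alpha_{j+1}$. For $j\geq1$, $\sigma$ induces an isomorphism $\Psi_j(X)\cong\Psi_{j+1}(\Sigma X)$.
\end{corollary}

\noindent{\it Proof:} In the preceding proof take $B=X$ and $A'\simeq A''\simeq P$. Then $U$ is the homotopy pullback that defines $\sigma$, and the connecting map $\pi_{i+1}\Sigma X\to\pi_iU$ is bijective for $i\geq1$. Apply Lemma \ref{ext} to (\ref{total}). \hfill$\Box$

\subsection{The spectral sequence of a connected algebra}

In this subsection and the next, $P$ is a perfect $\F_p$-algebra and $X$ is a connected supplemented $P$-algebra. For every integer $j$ put
$$h_j(X)=\Psi_{j+k}(\Sigma^kX),\qquad k\geq0,\quad j+k\geq1.$$
By Corollary \ref{susp} this is independent of $k$, and $h_j=\Psi_j$ for $j\geq1$. For $j\geq0$, a class $z$ in the domain of $\alpha_j$ has an image $[z]=[\sigma z]\in h_j(X)$, which is zero exactly when $z$ is nilpotent.

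By Theorem \ref{exc} with $A''\simeq P$, each $h_j$ takes a cofibration sequence of connected supplemented $P$-algebras to a sequence exact in the middle. Since $h_j(X)\cong h_{j+1}(\Sigma X)$, the Puppe sequence extends this to a long exact sequence. So $h_*$ is a homology theory, and it commutes with unions of skeleta.

Its coefficients over $\F_p$ are the groups
$$T_t=h_{t+m}(S(m)),$$
which are independent of $m\geq 1$. For $t\geq0$ we have $T_t=\Psi_{t+1}(S(1))=0$, because $S(1)$ is bounded. Also $T_{-1}=\Psi_1(S(2))=0$, because $\pi_*S(2)$ lies in even degrees. For $k\geq2$, Corollaries \ref{indec} and \ref{susp} and Proposition \ref{cartan}(2) give
\begin{equation}\label{Tformula}
T_{-k}=\Psi_1(S(k+1))\cong\bigoplus_{p\nmid c}\colim_u\big(Q\pi_{2cp^u}S(k),\ \gamma_p\big).
\end{equation}
In particular $T_{-2}=\F_p$, generated by the class $[\iota_m]\in h_{m-2}(S(m))$ for any $m\geq2$.

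\begin{proposition}\label{ahss}
The skeleta of $X$ give a convergent spectral sequence with $d^r:E^r_{s,t}\to E^r_{s-r,t+r-1}$ and
$$E^1_{s,t}=F_s\otimes_{\F_p}T_t,\qquad E^2_{s,t}=H^Q_s(X)\otimes_{\F_p}T_t\Longrightarrow h_{s+t}(X).$$
\end{proposition}

\noindent{\it Proof:} Apply $h_*$ to the cofibration sequences of \S\ref{cells}. The resulting exact couple has $E^1_{s,t}=h_{s+t}(S_P(F_s,s))$. The isomorphism of Lemma \ref{free} takes $1\otimes\alpha_j$ to $\alpha_j$ and commutes with suspension. By Corollary \ref{indec} it therefore induces an isomorphism
$$F\otimes T_t\cong h_{s+t}(S_P(F,s)),\qquad x\otimes\eta\mapsto x_*\eta,$$
natural in $F$. Hence $d^1=\pm\partial_F\otimes1$, which gives $E^2$. The spectral sequence converges because $h_*(X^0)=0$ and $h_*(X)=\colim h_*(X^s)$. \hfill$\Box$

\subsection{The connected case}

The map $\rho$ below plays the role of Turner's character map \cite[\S2]{Tur1}.

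\begin{theorem}\label{conn}
Suppose that $H^Q_s(X)=0$ for $s\gg0$, and let $j\geq0$. Then $\alpha_j$ acts nilpotently on $\pi_*X$ if and only if $H^Q_s(X)=0$ for $s\geq j+2$.
\end{theorem}

\noindent{\it Proof:} Suppose that $H^Q_s(X)=0$ for $s\geq j+2$. Since $T_t=0$ for $t>-2$, the $E^2$-term vanishes in total degree $j$. So $h_j(X)=0$, and $\alpha_j$ acts nilpotently.

Now suppose that the top nonzero homology lies in degree $N\geq j+2$. Choose a cycle $x\in F_N$ with nonzero homology class, and regard it as an element of $\pi_NS_P(F_N,N)$. We first find $u\geq 0$ and $y\in\pi_{2p^u+N-2}X^N$ with
\begin{equation}\label{lift}
\rho_*y=\alpha_{N-2}^ux.
\end{equation}
If $N=2$, the attaching map sends $x$ to $\partial_Fx=0$ in $\pi_1X^1=F_1$. So $x$ itself lifts to $\pi_2X^2$, and we take $u=0$.

Let $N\geq3$. By induction on $s$, $h_i(X^s)=0$ for $i>s-2$. In particular $h_{N-3}(X^{N-2})=0$, so $h_{N-3}(X^{N-1})$ injects into $E^1_{N-1,-2}$. The class $[x]\in E^1_{N,-2}$ is a $d^1$-cycle, so its boundary in $h_{N-3}(X^{N-1})$ is zero. It therefore lifts to $h_{N-2}(X^N)=\Psi_{N-2}(X^N)$. A representative of the summand $c=1$ of this lift satisfies (\ref{lift}) after enough applications of $\alpha_{N-2}$.

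Put $q=p^u$ and $m=N-j\geq2$. Since $\alpha_{N-2}^u\iota_N=\sigma^{N-2}\gamma_q\iota_2$, equation (\ref{lift}) says that the two maps
$$\rho\circ y,\quad x\circ g_N:\ S(2q+N-2)\to S_P(F_N,N)$$
are homotopic. Take $e\in\pi_*S(2q+m-2)$ as in Lemma \ref{bock}. By Corollary \ref{susp}, the class $\eta=[\sigma^jg_{m*}e]\in h_j(S(N))=T_{j-N}$ is nonzero.

The class $z=y_*\sigma^je\in\pi_*X^N$ lies in the domain of $\alpha_j$, and $\rho_*z=x_*\sigma^jg_{m*}e$. So $[z]\in h_j(X^N)$ maps to $x\otimes\eta\in E^1_{N,j-N}$. This element is nonzero in $E^2_{N,j-N}=H^Q_N(X)\otimes T_{j-N}$. No later differential hits it, because $E^2_{s,*}=0$ for $s>N$. Hence $[z]$ has nonzero image in $h_j(X)$, and the image of $z$ in $\pi_*X$ is not nilpotent. \hfill$\Box$

\bigskip

\noindent{\it Proof of the Corollary:} Conditions (2) and (3) are equivalent by Corollary \ref{indec}. Let $P$ be the perfection of $\ell$ and put $X=A\otimes_\ell P$. Then $H^Q_*(X)=H^Q_*(A)\otimes_\ell P$ and $\pi_*X=\pi_*A\otimes_\ell P$. By Proposition \ref{ops}(1) and (2), $\alpha_{n-2}$ acts nilpotently on $\pi_*A$ if and only if it does on $\pi_*X$. So (1) and (2) are equivalent by Theorem \ref{conn}. \hfill$\Box$

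\subsection{Reduction to the connected case}

The algebra $X$ constructed next is an adaptation of Sch\"urg's difference algebra \cite{Sch}.

\begin{proposition}\label{red}
Let $R$ be a bounded simplicial algebra, $A$ a simplicial $R$-algebra, and $P$ the perfection of $\pi_0A$. There is a connected supplemented $P$-algebra $X$ with
$$\Psi_j(X)\cong\Psi_j(A)\ \ (j\geq1),\qquad H^Q_s(X)\cong D_s(A|R;P)\ \ (s\geq3).$$
\end{proposition}

\noindent{\it Proof:} We first arrange that $\pi_0A\to P$ is onto. Choose a polynomial ring $\F_p[V]$ mapping onto $A_0$, and put
$$A'=A\otimes_{\F_p[V]}\F_p[V^{1/p^\infty}].$$
Then $\pi_*A'$ is the direct sum of the groups $\mu\cdot\pi_*A$, where $\mu$ runs over the monomials with exponents in $[0,1)$. Frobenius is onto on $\pi_0A'$, and every element of $\pi_0A'$ has a $p$-power power in $\pi_0A$. Hence $P=(\pi_0A')_{\rm red}$.

For $j\geq1$ and $y_\mu\in\pi_*A$, the class
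$$\alpha_j^u\Big(\sum\mu y_\mu\Big)=\sum\mu^{p^u}\alpha_j^uy_\mu$$
lies in $\pi_*A$ when $u\gg0$. So $\Psi_j(A)\cong\Psi_j(A')$. The map $\F_p[V]\to\F_p[V^{1/p^\infty}]$ is flat, and it is a filtered colimit of complete intersection maps. Hence $D_s(A'|A;P)=0$ for $s\geq2$, and $D_s(A|R;P)\cong D_s(A'|R;P)$ for $s\geq2$. We may thus replace $A$ by $A'$.

Next factor $R\to A$ through an algebra $B$ with $\pi_0B\cong\pi_0A$, obtained from $R$ by adjoining polynomial variables and then attaching 1-cells. We have $D_s(B|R;P)=0$ for $s\geq2$. Take $A$ cofibrant over $B$ and put $X=A\otimes_BP$. Then $\pi_0X=P$, so $X$ is a connected supplemented $P$-algebra. Base change and the Jacobi-Zariski sequence give
$$H^Q_s(X)\cong D_s(A|B;P)\cong D_s(A|R;P),\qquad s\geq3.$$

Let $I$ be the kernel of the surjection $B\to P$. The sequence
$$0\to I\otimes_BA\to A\to X\to0$$
is exact, so by Lemma \ref{ext} it remains to show that $I\otimes_BA$ is $\alpha$-nil.

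Write $B$ as the filtered union of the subalgebras $B_\lambda$ obtained from $R$ by using finitely many of the variables and 1-cells. As a module, $B_\lambda$ is a Koszul complex on finitely many elements over a polynomial extension of $R$, so it is bounded. Therefore $I_\lambda=\Ker(B_\lambda\to(\pi_0B_\lambda)_{\rm red})$ is bounded, and $\pi_0I_\lambda$ is nil. Since $A$ is degreewise flat over $B_\lambda$, Theorem \ref{smash}(1) shows that $I_\lambda\otimes_{B_\lambda}A$ is $\alpha$-nil. The filtered colimit of these algebras is $I\otimes_BA$. \hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem A:} Take $X$ as in Proposition \ref{red}; it has $H^Q_s(X)=0$ for $s\gg0$. Since $n-2\geq1$, the operation $\alpha_{n-2}$ acts nilpotently on $\pi_*A$ if and only if $\Psi_{n-2}(X)\cong\Psi_{n-2}(A)$ is zero. By Theorem \ref{conn} this holds if and only if $H^Q_s(X)\cong D_s(A|R;P)$ is zero for all $s\geq n$. \hfill$\Box$

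\section{Proof of Theorem B}

\subsection{The spectral sequence in general}

Take $X$ as in Proposition \ref{red}, and use the spectral sequence of Proposition \ref{ahss}. In total degree $j\geq1$ its abutment is $\Psi_j(X)\cong\Psi_j(A)$. If $s+t\geq1$, then either $s\geq3$, so that $H^Q_s(X)\cong D_s(A|R;P)$, or $t\geq-1$, so that $T_t=0$. This gives the stated $E^2$-term.

Suppose that $n\geq 3$ and $D_s(A|R;P)=0$ for $s>n$. The only term of total degree $n-2$ that can be nonzero is $E^2_{n,-2}=D_n(A|R;P)$. Differentials leaving it land in the rows $t>-2$, and differentials entering it start in the columns $s>n$. All of these vanish, so $E^2_{n,-2}\cong\Psi_{n-2}(A)$. \hfill$\Box$

\subsection{The theorem of Sch\"urg}\label{quillen}

Let $R\to S$ be a map of Noetherian rings. Let $\mathfrak q$ be a prime of $S$ whose residue field $k$ has characteristic $p$, and suppose that $D_s(S|R;k)=0$ for $s\gg0$. Put $R'=R\lot_\Z\F_p$. Form $A$ from $S_{\mathfrak q}\lot_\Z\F_p$ by attaching 1-cells along a finite generating set of $\mathfrak q$.

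Both $R'$ and $A$ are bounded, and $\pi_0A=k$. Base change and the Jacobi-Zariski sequence give $D_s(A|R';P)\cong D_s(S|R;k)\otimes_kP$ for $s\geq2$. As $\alpha_1$ raises degrees, it acts nilpotently on $\pi_*A$. Theorem A with $n=3$ now gives $D_s(S|R;k)=0$ for $s\geq3$, which is the local form of the main result of \cite{Sch}.

\section{Proof of Theorem C}

\subsection{Sparse homology}

We build a chain $S(2)=A_{(1)}\subset A_{(2)}\subset\cdots$, adding at each step one cell, of dimension $n_{i+1}$, starting from $n_1=2$. For each $A_{(k)}$ there are only countably many pairs $(j,y)$ with $y\in\pi_*A_{(k)}$ in the domain of $\alpha_j$. We can therefore schedule the steps so that step $i$ treats a pair belonging to some $A_{(k)}$ with $k\leq i$, and every pair is eventually treated.

To treat $(j,y)$ at step $i$, choose $u$ so large that $\alpha_j^uy$ has degree greater than both $n_i$ and $f(n_i)$. Attach a cell to $A_{(i)}$ along this class, even if the class is zero.

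Every $\alpha_j$ acts nilpotently on the homotopy of the union $A$. Since $n_{i+1}\geq n_i+2$, the differential $\partial_F$ vanishes. So $H^Q_*(A)$ has one basis element in each degree $n_i$, and $n_{i+1}>f(n_i)$. This proves (1).

\subsection{Other coefficients}

Let $R=\F_p[x_1,x_2,\ldots]/(x_1^2,x_2^2,\ldots)$ and
$$F=\colim\big(R\xrightarrow{x_1}R\xrightarrow{x_2}R\to\cdots\big).$$
This module is flat, and it is nonzero because $x_1\cdots x_i\neq0$ for all $i$. Let $A=\Sym_RK(F,n)$. For $r\geq2$ the summand $\Sym^r$ is a colimit along the maps $x_i^r=0$, so it vanishes. Hence $A=R\oplus K(F,n)$ is bounded, and $\alpha_{n-2}$ acts nilpotently. However, $D_*(A|R;\pi_0A)$ is $F\neq 0$, concentrated in degree $n$.

Next let $R=\F_p[x]_{(x)}$. Let $A$ be the symmetric algebra on the simplicial module whose normalized complex is $R\xrightarrow{x}R$, in degrees $n$ and $n-1$. Then $\pi_0A=R$, and $x$ is not a zero divisor in its perfection $P$. So $D_s(A|R;P)=0$ for $s\geq n$, and $\alpha_{n-2}$ acts nilpotently by Theorem A. However, $D_*(A|R;\F_p)$ is bounded and is nonzero in degree $n$. This proves (2).

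\subsection{The remaining hypotheses}

Take $A=\F_p$, on which every $\alpha_j$ acts nilpotently. For $R=\F_p[x]/(x^2)$, the group $D_s(A|R;\F_p)$ is nonzero exactly for $s=1,2$. So Theorem A fails for $n=2$. For $n\geq3$ and the unbounded algebra $R=S(n-1)$, it is nonzero exactly for $s=n$. This proves (3). \hfill$\Box$

\end{document}
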